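\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\pat}{\partial_t}
\allowdisplaybreaks

\begin{document}

\title[The uniqueness threshold for a superlinear gradient term]{The uniqueness threshold for parabolic equations having a superlinear gradient term which depends on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lebesgue spaces in which the Cauchy--Dirichlet problem for $\pat u-\Delta u=|u|^p|\nabla u|^q$, with $p\ge1$ and $0<q<1$, has a unique solution. The threshold is $s_*=Np/(2-q)$, which is strictly larger than the scaling exponent that governs existence. For $s\ge s_*$, solutions are unique in $C([0,T];L^s)$. For $s<s_*$, every datum in a dense subset of $L^s$ has uncountably many global solutions, all of them bounded and classical for positive times. No source term is used. In particular, the entropy and finite energy solutions recently found for $p=1$ and small data are not unique when $q<1$. For nonnegative data, classical solutions are unique in the whole subcritical range.
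\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the uniqueness of solutions to the problem
\begin{equation}\label{pb}
\begin{cases}
\pat u-\Delta u=|u|^p|\nabla u|^q&\text{in }Q_T=(0,T)\times\Omega,\\
u(0,x)=u^0(x)&\text{in }\Omega,\\
u(t,x)=0&\text{on }(0,T)\times\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge3$, $p\ge1$ and $0<q<1$. The right hand side has total degree $p+q>1$. The norm left invariant by the scaling of the equation is that of $L^\sigma$, where
\[
\sigma=\frac{N(p+q-1)}{2-q}.
\]

The case $p=1$, with $0<q<2$, a source term and a general Leray--Lions operator, has been studied by Dall'Aglio, Magliocca and Segura de Le\'on \cite{DMS}. They construct global entropy or finite energy solutions for small data in $L^\sigma(\Omega)$ if $\sigma>1$, in $L^1(\Omega)$ if $\sigma<1$, and in a logarithmic Orlicz space if $\sigma=1$. Their work follows those on the lower order terms $|\nabla u|^q$ \cite{BSW,M}, $|\nabla u|^q|u|^{-\alpha}$ \cite{MO} and $g(u)|\nabla u|^2$ \cite{DGS}. It does not address uniqueness.

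For superlinear problems one expects the scaling to decide this question too. This is what happens for powers of the solution \cite{W,BC} and for powers $q>1$ of the gradient \cite{BSW}; see also \cite{BP,LM}, where comparison principles are proved in the classes suggested by the existence theory. The classical counterexamples agree with this picture. They occur below the scaling exponent \cite{HW,BSW}, or involve a solution which stays unbounded at positive times \cite{NS}, or come from an ordinary differential equation without uniqueness \cite{FW}. The last mechanism is absent from \eqref{pb}. Although $|\nabla u|^q$ is not Lipschitz continuous, bounded solutions are unique (see \cite{GGK} for $p=0$, and Lemma \ref{comp} below).

We will prove that, nevertheless, uniqueness for \eqref{pb} is governed by a different exponent:
\[
\overbrace{s_*=\frac{Np}{2-q}}^{\text{uniqueness}}\ >\ \overbrace{\sigma=\frac{N(p+q-1)}{2-q}}^{\text{scaling}}.
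\]
The two values meet at $q=1$. If $s\ge s_*$, there is only one solution in $C([0,T];L^s(\Omega))$. If $s<s_*$, a dense set of data in $L^s(\Omega)$ have uncountably many solutions. These solutions are classical for $t>0$, satisfy the usual smoothing estimates, and are limits of solutions with regular data. Hence none of the customary selection criteria singles one out. We do not know of an earlier example of this behaviour, strictly above the scaling exponent and without forcing, for a semilinear heat equation whose bounded solutions are unique.

Let us explain where $s_*$ comes from. Where a solution is flat and close to a large constant $k$, a perturbation $w$ roughly solves $\pat w-\Delta w=k^p|\nabla w|^q$. A bump of height $h$ and width $\ell$ then spreads without losing height as soon as
\[
k^p\ell^{2-q}\gg h^{1-q}.
\]
Such persistence of the maximum is known for $p=0$, see \cite{G,L}. A bump of fixed height can therefore emerge from a point if $k\gg\ell^{-(2-q)/p}$ as $\ell\to0$, and $|x|^{-(2-q)/p}$ is the borderline singularity for $L^{s_*}$.

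The difficulty is that an unforced solution cannot be flat at all scales while it descends from an infinite height. We construct one which passes through infinitely many flat plateaus. Each plateau collapses very quickly onto the next lower one, because the datum has many vanishing moments. A perturbation decays during a collapse, but much more slowly than the solution itself, and it regains its mass on the next plateau.

Several ingredients are borrowed. A lacunary sequence of scales accumulating at $t=0$ is also the basis of the non-uniqueness result of Coiculescu and Palasek \cite{CP} for the Navier--Stokes equations with critical data, although the mechanism there is different. Tuning finitely many moments to obtain fast decay is the Lyapunov--Perron method, as in \cite{GW}. We also use a two-point maximum principle in the spirit of \cite{K}, and we treat a singular drift as a perturbation of Kato type, as in \cite{Z}.

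The plan is the following. Section \ref{s2} contains the definitions, the main statements and the basic estimates. In Section \ref{s3} we prove the uniqueness results. Section \ref{s4} contains the construction of the non-unique solutions.

\section{Preliminaries}\label{s2}

\subsection{Notation}
We set $H[u]=|u|^p|\nabla u|^q$ and denote the norm of $L^r$ by $\|\cdot\|_r$. The ball of radius $R$ centred at the origin is $B_R$. For a radial function, $v_r$ is the radial derivative. We fix a smooth, radial, radially nonincreasing function $\chi\ge0$, supported in $B_1$ and equal to $1$ in $B_{1/2}$.

We write $G(t,x)$ for the Gauss kernel, extended by zero for $t\le0$, and $e^{t\Delta}$ for the heat semigroup in $\R^N$. The Dirichlet heat semigroup $S(t)$ satisfies $0\le S(t)\le e^{t\Delta}$ and, for bounded $t$,
\begin{equation}\label{semi}
\|\nabla^iS(t)g\|_{r_2}\le Ct^{-\frac i2-\frac N2(\frac1{r_1}-\frac1{r_2})}\|g\|_{r_1},\qquad i=0,1,\quad 1\le r_1\le r_2\le\infty .
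\end{equation}
The standard interior and boundary estimates for the heat equation \cite{LSU} will be used freely.

\subsection{Definitions of solution}
We prove uniqueness in a large class and non-uniqueness in a small one.

\begin{definition}[Mild solutions]
A function $u\in C([0,T];L^1(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega))$ is a mild solution of \eqref{pb} if $H[u]\in L^1(Q_T)$ and
\[
u(t)=S(t)u^0+\int_0^tS(t-\tau)H[u(\tau)]\,d\tau\qquad\text{for all }t\in[0,T].
\]
\end{definition}

The finite energy and entropy solutions of \cite[Definitions 2.1 and 2.2]{DMS} are mild solutions. Indeed, they solve the linear heat equation with source $H[u]\in L^1(Q_T)$, whose solution is unique in both classes (see \cite{Pr}).

\begin{definition}[Regular $L^s$-solutions]
A function $u\in C([0,T];L^s(\Omega))$ with $u(0)=u^0$ is a regular $L^s$-solution if $u$ and $\nabla u$ are bounded and continuous in $[\tau,T]\times\overline\Omega$ for every $\tau>0$, and $u$ satisfies the equation and the boundary condition in the classical sense for $t>0$. It is global if this holds for every $T$.
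\end{definition}

\subsection{Statement of the results}
From now on $N\ge3$, $p\ge1$ and $0<q<1$. Note that $s_*>\max\{1,\sigma\}$.

\begin{theorem}[Uniqueness]\label{TU}
Let $s\in[1,\infty)$ with $s>\sigma$, and let $u^0\in L^s(\Omega)$. Then \eqref{pb} has a global regular $L^s$-solution. Moreover:
\begin{itemize}
\item[(i)] if $s\ge s_*$, it is the only mild solution in $C([0,T];L^s(\Omega))$;
\item[(ii)] if $u^0\ge0$, it is the only regular $L^s$-solution.
\end{itemize}
\end{theorem}

The next statement is our main result.

\begin{theorem}[Non-uniqueness above the scaling exponent]\label{TN}
Let $\max\{1,\sigma\}<s<s_*$. There is a dense set of data $u^0\in L^s(\Omega)$ for which \eqref{pb} has uncountably many global regular $L^s$-solutions. Each of them is a locally uniform limit, for $t>0$, of classical solutions whose data are bounded and converge to $u^0$ in $L^s(\Omega)$.
\end{theorem}

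These solutions are entropy solutions, and they have finite energy if $s\ge2$ (Remark \ref{entr}). Since $\Omega$ is bounded, they belong to $C([0,T];L^{r}(\Omega))$ for every $r\le s$. By density, the data may be taken arbitrarily small. We thus obtain the following answer for the prototype equation of \cite{DMS}.

\begin{corollary}
Let $p=1$, $0<q<1$ and $1\le s<\infty$. Entropy solutions of \eqref{pb} in $C([0,T];L^s(\Omega))$ are unique for all $u^0\in L^s(\Omega)$ if and only if
\[
s\ge\frac N{2-q}.
\]
In particular, solutions with the properties listed in \cite[Theorem 2.4]{DMS} are not unique in general, even if the source vanishes and however restrictive the smallness condition is.
\end{corollary}

By Theorem \ref{TU}(ii), the data in Theorem \ref{TN} are not nonnegative. We leave open the uniqueness for nonnegative data at the endpoint $s=\sigma$.

\subsection{The problem with regular data}
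In this subsection $\Omega$ may also be $\R^N$, in which case $S(t)=e^{t\Delta}$.

\begin{lemma}[Comparison]\label{comp}
Let $u$ be a classical subsolution and $v$ a classical supersolution of the equation in $(t_0,t_1]\times\Omega$. Assume that they are continuous up to the parabolic boundary $\Sigma$, and that they tend to zero at infinity if $\Omega=\R^N$. Let $\Gamma$ be continuous and integrable in $(t_0,t_1]$, with
\[
p\max\{\|u(t)\|_\infty,\|v(t)\|_\infty\}^{p-1}\|\nabla v(t)\|_\infty^q\le\Gamma(t).
\]
Then $u-v\le\exp\big(\int_{t_0}^{t_1}\Gamma\big)\sup_\Sigma(u-v)_+$.
\end{lemma}

\begin{proof}
Let $y'=\Gamma y+\eps$ with $y(t_0)=\sup_\Sigma(u-v)_++\eps$. At a first point where $u-v=y$ we have $\nabla u=\nabla v$ and $\Delta(u-v)\le0$. Therefore $\pat(u-v)\le\Gamma y<y'$ there, which is impossible. Now let $\eps\to0$.
\end{proof}

We call a datum \emph{regular} if it belongs to $L^s(\Omega)\cap C^1(\overline\Omega)$, is bounded together with its gradient, and vanishes on $\partial\Omega$. Constants solve the equation, and the right hand side grows sublinearly in the gradient. Hence the classical theory \cite{LSU}, applied with $(\eps^2+|\nabla u|^2)^{q/2}-\eps^q$ in place of $|\nabla u|^q$, gives a global solution for every regular datum. Its $L^\infty$ norm is nonincreasing and its gradient is bounded on finite time intervals. By Lemma \ref{comp}, it is unique and depends continuously on the datum in $L^\infty$. If $\Omega=\R^N$ and the datum is radial, so is the solution.

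For $s\ge1$ with $s>\sigma$ we put
\[
\kappa=1-\frac q2-\frac{N(p+q-1)}{2s}>0 .
\]

\begin{lemma}[A priori estimates]\label{ape}
Let $s\ge1$, $s>\sigma$ and $R>0$. There are $T_0\in(0,1]$ and $C>0$ such that every regular $L^s$-solution with $\|u^0\|_s<R$ satisfies, for $0<t\le\min\{T,T_0\}$,
\begin{gather}
\|u(t)\|_\infty+\sqrt t\,\|\nabla u(t)\|_\infty\le Ct^{-\frac N{2s}},\label{e1}\\
|u(t)|\le e^{Ct^\kappa}S(t)|u^0|\le2S(t)|u^0|,\qquad \|u(t)-S(t)u^0\|_s\le Ct^\kappa.\label{e2}
\end{gather}
In particular, for two such solutions, Lemma \ref{comp} applies with $\Gamma(t)=Ct^{\kappa-1}$.
\end{lemma}

\begin{proof}
We may assume that $u^0$ is regular, by considering $u(\tau+\cdot)$ and then letting $\tau\to0$. Set
\[
X(t)=\sup_{\tau\le t}\tau^{\frac N{2s}}\big(\|u(\tau)\|_\infty+\sqrt\tau\|\nabla u(\tau)\|_\infty\big).
\]
This function is continuous and $X(0^+)=0$. We have $H[u]=V|u|$ with $\|V(t)\|_\infty\le X(t)^{p+q-1}t^{\kappa-1}$. Hence
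\[
|u(t)|\le\exp\big(\kappa^{-1}X(t)^{p+q-1}t^\kappa\big)S(t)|u^0|.
\]
As long as the exponential is at most $2$, this bound and Duhamel's formula on $(t/2,t)$ give $X(t)\le C_1R$. By continuity, both facts persist up to a time $T_0$ which depends on the datum only through $R$. The last estimate in \eqref{e2} follows from $\|H[u(t)]\|_s\le Ct^{\kappa-1}$.
\end{proof}

\begin{remark}\label{entr}\normalfont
The proof shows that $H[u]\in L^1(0,T;L^s(\Omega))$, so $u$ is a mild solution. Testing the equation with the truncations of $u$ shows that they belong to $L^2(0,T;H^1_0(\Omega))$. The entropy identity holds on $(\tau,t)$, where $u$ is classical, and passes to the limit as $\tau\to0$. If $s\ge2$, then $uH[u]\in L^1(Q_T)$, and testing with $u$ gives finite energy and the energy identity.
\end{remark}

\begin{lemma}[Compactness]\label{cpt}
Let $s\ge1$, $s>\sigma$ and $0\le t_n\to0$. Let $u_n$ be the solution for $t\ge t_n$ with regular datum $g_n$, where $g_n\to u^0$ in $L^s(\Omega)$. Then a subsequence converges, locally uniformly in $(0,\infty)\times\overline\Omega$, to a global regular $L^s$-solution with datum $u^0$.
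\end{lemma}

\begin{proof}
By \eqref{e1} and the maximum principle, $u_n$ is bounded for $t\ge\tau>0$. Parabolic estimates give a limit $u$ which is classical for $t>0$ and has bounded gradient on compact time intervals. The bounds \eqref{e2} pass to the limit and show that $u(t)\to u^0$ in $L^s(\Omega)$. Continuity in $L^s(\Omega)$ at positive times follows from Duhamel's formula.
\end{proof}

\section{Proof of Theorem \ref{TU} - Uniqueness}\label{s3}

Existence follows from Lemma \ref{cpt}. By Lemma \ref{comp}, it suffices to prove uniqueness for small times.

\subsection{Regularity of mild solutions}
Let $s\ge s_*$ and let $u\in C([0,T];L^s(\Omega))$ be a mild solution. We show that $u$ is regular. Say that $(a,r)$ is admissible if $\nabla u\in L^a_{\rm loc}((0,T];L^r(\Omega))$. By \eqref{semi}, $(1,r)$ is admissible for every $r<N/(N-1)$.

Let $(a,r)$ be admissible. Since $|u|^p\in L^\infty(0,T;L^{N/(2-q)}(\Omega))$, we get
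\[
H[u]\in L^{a/q}_{\rm loc}((0,T];L^{r_1}(\Omega)),\qquad\frac1{r_1}=\frac{2-q}N+\frac qr .
\]
Because $(N-2)(1-q)>0$, we have $r_1>1$ whenever $r$ is close to $N/(N-1)$ or larger. By Duhamel's formula from a positive time and \eqref{semi}, $(a/q,r_2)$ is admissible if
\[
\frac1{r_2}>\frac{1-q}N+\frac qr .
\]
Iterating, all pairs with $a<\infty$ and $r<N$ are admissible. By Sobolev's inequality, $H[u]\in L^a_{\rm loc}((0,T];L^r(\Omega))$ for all $a<\infty$ and $r<N/q$. Since $N/q>N$, \eqref{semi} shows that $u$ and $\nabla u$ are bounded away from $t=0$. Thus $u$ is a regular $L^s$-solution.

\subsection{The case $s\ge s_*$}
Let $u,v$ be regular $L^s$-solutions with the same datum, and let $w=u-v$. Put $\alpha_0=N/(2s)$, so that $p\alpha_0\le1-q/2$. For $t\le T_0$,
\[
|H[u]-H[v]|\le g+\Gamma(t)|w|,\qquad g=|u|^p|\nabla w|^q,\quad\Gamma(t)=Ct^{\kappa-1}.
\]
Iterating Duhamel's inequality, we obtain
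\begin{equation}\label{duh}
|w(t)|\le C\int_0^tS(t-\tau)g(\tau)\,d\tau.
\end{equation}

Fix $T_1\le T_0$ and suppose that, for some $B>0$ and $\alpha\in[0,\alpha_0]$,
\begin{equation}\label{ind}
\|w(t)\|_\infty+\sqrt t\|\nabla w(t)\|_\infty\le Bt^{-\alpha}\qquad\text{in }(0,T_1].
\end{equation}
By \eqref{e1}, this is true with $\alpha=\alpha_0$. By \eqref{e2} and the density of bounded functions in $L^s$, we have $t^{\alpha_0}\|u(t)\|_\infty\to0$ as $t\to0$. Let $r=2s/(1+q)$. Since $\||u|^p\|_r\le\|u\|_\infty^{p-s/r}\|u\|_s^{s/r}$ and $p>s/r$, it follows that
\[
\|g(t)\|_\infty\le\eps B^qt^{-1-q\alpha},\qquad\|g(t)\|_r\le\eps B^qt^{\frac N{2r}-1-q\alpha}.
\]
Here $\eps=\eps(T_1)$ is independent of $B$ and $\alpha$, and tends to zero with $T_1$. Observe that $\frac N{2r}-q\alpha\ge\frac{1-q}2\alpha_0>0$.

In \eqref{duh}, use the second bound on $(0,t/2)$ and the first on $(t/2,t)$. This gives $\|w(t)\|_\infty\le C\eps B^qt^{-q\alpha}$. Duhamel's formula on $(t/2,t)$ gives the same bound for $\sqrt t\|\nabla w(t)\|_\infty$. So \eqref{ind} holds with $(C\eps B^q,q\alpha)$ in place of $(B,\alpha)$, where $C$ does not depend on $B$ or $\alpha$.

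Iterating, we find $\|w(t)\|_\infty\le(C\eps(T_1))^{1/(1-q)}$ in $(0,T_1]$. Hence $\|w(t)\|_\infty\to0$ as $t\to0$. Since $\Gamma$ is integrable, Lemma \ref{comp} on $(\tau,T_0]$, with $\tau\to0$, gives $w=0$. This proves (i).

\subsection{The case of nonnegative data}
Let $u,v$ be regular $L^s$-solutions with datum $u^0\ge0$. Since $H\ge0$, both lie between $S(t)u^0$ and $e^{Ct^\kappa}S(t)u^0$. In particular, $u(\tau)\le e^{C\tau^\kappa}v(\tau)$. Let
\[
\Lambda'=\Gamma(t)(\Lambda^{p+q}-\Lambda),\qquad\Lambda(\tau)=e^{C\tau^\kappa}.
\]
As $\Gamma$ is integrable, $\Lambda$ exists in $[\tau,T_0]$ for small $\tau$ and tends uniformly to $1$ as $\tau\to0$. From $H[v]\le\Gamma v$ we get
\[
(\pat-\Delta)(\Lambda v)=\Lambda'v+\Lambda H[v]\ge\Lambda^{p+q}H[v]=H[\Lambda v].
\]
Lemma \ref{comp} yields $u\le\Lambda v$, and therefore $u\le v$. Exchanging $u$ and $v$ proves (ii).\qed

\section{Proof of Theorem \ref{TN} - Non-uniqueness above the scaling exponent}\label{s4}

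Until Subsection \ref{end} we work in $\R^N$, and all functions are radial in $x$. We write
\[
\vr=\vr(t,x)=(t+|x|^2)^{1/2}.
\]

\subsection{Three linear lemmas}
Fix $\varsigma$ with $1<\varsigma<1/(1-q)$.

\begin{lemma}[Propagation of positivity]\label{pos}
For $0<d\le1$ there are $\eps_0>0$ and $c(d)\in(0,1)$, the latter depending only on $N$ and $d$, with the following property. Let $w\ge0$ be continuous in $[1,4]\times\overline B_3$ and of class $C^{1,2}$ in $(1,4]\times B_3$. Assume that for every $\eps>0$ there is a radial H\"older continuous function $b\ge0$ in $[1,4]\times\overline B_4$ such that
\[
\pat w-\Delta w+b|\nabla w|+w\ge-\eps,\qquad\sup_t\int_0^4b(t,r)^\varsigma dr\le\eps_0.
\]
If $w(1,\cdot)\ge1$ in $B_d$, then $w(4,\cdot)\ge c(d)$ in $B_2$.
\end{lemma}

\begin{proof}
Let $\varphi$ solve the heat equation in $(1,4]\times B_3$, with zero boundary values and $\varphi(1,x)=\chi(x/d)$. Then $|\nabla\varphi|\le C_1$ and $\varphi(4,\cdot)\ge2c_1$ in $B_2$, with positive constants depending on $N$ and $d$.

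Multiply $b$ by a radial cut-off supported in $B_4$ and equal to $1$ in $B_3$, and put $\psi(t)=\int_1^te^{(t-\tau)\Delta}b(\tau)\,d\tau$. The part of any sphere lying in a ball of radius $R$ has area at most $CR^{N-1}$. Consequently
\[
\int_{|y|=r}\big(G+\sqrt t|\nabla G|\big)(t,x-y)\,dS_y\le Ct^{-1/2}e^{-c(|x|-r)^2/t}.
\]
By H\"older's inequality in $r$,
\[
0\le\psi+|\nabla\psi|\le C\eps_0^{1/\varsigma}\int_0^3\tau^{-\frac12-\frac1{2\varsigma}}\,d\tau,
\]
and the integral is finite. Choose $\eps_0$ so that $|\nabla\psi|\le1/2$ and $2C_1\psi\le c_1$. Then $z=\varphi-2C_1\psi$ satisfies $\pat z-\Delta z+b|\nabla z|\le0$ in $(1,4]\times B_3$. The maximum principle gives $e^{t-1}w\ge z-3e^3\eps$. Letting $\eps\to0$, we obtain the claim with $c(d)=e^{-3}c_1$.
\end{proof}

We define $\lambda=\lambda(N)>0$ by $c(1)=2^{-\lambda}$.

Let $M\ge1$ be an integer, and put $m=N+2M$. Choose smooth radial functions $\psi_0,\dots,\psi_{M-1}$, supported in $\{1<|x|<2\}$, with $\int\psi_i|x|^{2l}dx=\delta_{il}$.

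\begin{lemma}[Cancellation of moments]\label{mom}
Let $\nu>0$, and let $F$ be radial and continuous for $t\ge0$, $\vr>0$, with $|F|\le\vr^{-2}\min\{\vr^\nu,\vr^{-m-1}\}$. Set
\[
c_l=-\int_0^\infty\!\!\int_{\R^N}P_lF\,dx\,dt,\qquad P_l(t,x)=\sum_{i=0}^l\frac{(-t)^i}{i!}\Delta^i|x|^{2l}.
\]
Then $|c_l|\le C$, and the function
\[
e(t)=e^{t\Delta}\sum_{l<M}c_l\psi_l+\int_0^te^{(t-\tau)\Delta}F(\tau)\,d\tau
\]
satisfies $|e|+\vr|\nabla e|\le C\min\{\vr^\nu,\vr^{-m}\}$, where $C=C(N,M,\nu)$.
\end{lemma}

\begin{proof}
Write $e(t,x)=\int G(t-\tau,x-y)\,d\mathfrak m(\tau,y)$, where $\mathfrak m$ is the sum of $F\,dy\,d\tau$ and of the measure $\sum c_l\psi_l\,dy$ on $\{\tau=0\}$. Put $R=\vr(t,x)$ and $\vr'=\vr(\tau,y)$. The hypothesis on $F$ gives $|c_l|\le C$ and $\int\vr'^{2M}d|\mathfrak m|\le C$.

The measure $\mathfrak m$ annihilates every polynomial solution of $\partial_\tau Q+\Delta Q=0$ of parabolic degree less than $2M$. Indeed, the spherical average of $Q$ is a combination of the $P_l$, and these are annihilated by the choice of the $c_l$.

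Let $R\ge8$. Take for $Q$ the Taylor polynomial at the origin, of parabolic degree $2M-1$, of $(\tau,y)\mapsto G(t-\tau,x-y)$. The kernel $G$ is homogeneous and smooth away from $(0,0)$. Hence
\[
|G(t-\tau,x-y)-Q|\le CR^{-m}\vr'^{2M}\ \text{ if }\vr'\le R/4,\qquad|Q|\le CR^{-m}\vr'^{2M}\ \text{ if }\vr'\ge R/4.
\]
Moreover, the integral of $G|F|$ over $\{\vr'\ge R/4\}$ is at most $CR^{-m-3}t\le CR^{-m-1}$. Since $e=\int(G-Q)\,d\mathfrak m$, we get $|e|\le CR^{-m}$.

Let $R\le8$. The functions $e^{t\Delta}\psi_l$ vanish to infinite order at $(0,0)$. In $\{\vr'\le R/4\}$ we have $G\le CR^{-N}$, and the integral of $|F|$ is at most $CR^{N+\nu}$. In $\{\vr'\ge R/4,\ \tau\le t\}$ we have $|F|\le CR^{\nu-2}(1+|x-y|/R)^\nu$. Therefore $|e|\le CR^\nu$.

The same argument, with $R\nabla G$ in place of $G$, bounds $R|\nabla e|$.
\end{proof}

\begin{lemma}[The profile]\label{prof}
There are $0<a<\xi<1$, $c>0$ and a radial $\phi\in C_c^\infty(\R^N)$ such that, with $\Phi(t)=e^{t\Delta}\phi$:
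\begin{itemize}
\item[(a)] $\phi\le1$, $\phi=1$ in $B_a$, $\phi<1$ for $|x|\ge1$, and $\phi$ is radially nonincreasing in $B_\xi$;
\item[(b)] all moments of $\phi$ of order less than $2M$ vanish;
\item[(c)] $\Phi>0$ in $[0,1]\times\overline B_\xi$, and $\Phi_r<0$ on $[0,1]\times\partial B_\xi$;
\item[(d)] $|\Phi_r|+\sqrt t\,|\Phi_{rr}|\ge c\,t^{-(m+1)/2}$ for $t\ge1$ and $|x|\le4\sqrt t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Psi$ be the positive multiple of $(-\Delta)^MG(1+t,x)$ with $\Psi(0,0)=1$. The function $\Psi_0=\Psi(0,\cdot)$ satisfies (b). It has a strict global maximum at the origin, because its Fourier transform is nonnegative. In terms of Laguerre polynomials,
\[
\Psi_r=-C(1+t)^{-\frac m2-1}\,r\,\mathsf L_M^{(N/2)}(y)e^{-y},\qquad y=\frac{r^2}{4(1+t)}.
\]
All zeros of $\Psi_r(t,\cdot)$, including $r=0$, are simple. By self-similarity, $\Psi$ satisfies (d). Fix $\xi\in(0,1)$ such that $\Psi>0$ and $\Psi_r<0$ for $0<r\le\xi$ and $0\le t\le1$.

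Let $g_\eps$ be smooth, with $0\le g_\eps'\le1$, $g_\eps(y)=y$ for $y\le1-2\eps$, and $g_\eps$ constant for $y\ge1-\eps$. Put
\[
\phi=\frac1{g_\eps(1)}\Big(\chi(\eps x)g_\eps(\Psi_0)+\sum_lc_l\psi_l\Big),
\]
with the $c_l$ chosen so that (b) holds. As $\eps\to0$, we have $c_l\to0$, and $\phi\to\Psi_0$ in $C^1(\R^N)$ and in $L^1((1+|x|)^{2M}dx)$. This gives (a) and (c) for small $\eps$. Since $\phi-\Psi_0$ satisfies (b), Taylor's formula shows that $t^{(m+i)/2}\|\nabla^i(\Phi-\Psi)(t)\|_\infty\to0$ uniformly for $t\ge1$ and $i=1,2$. This gives (d).
\end{proof}

By (b) and Taylor's formula, as in Lemma \ref{mom}, and by (a), we have for every $i\ge0$ and $\nu>0$
\begin{equation}\label{Phi}
|\nabla^i\Phi|\le C(1+\vr)^{-m-i},\qquad|\Phi-1|+\vr|\nabla\Phi|\le C\vr^{\nu+1}\quad\text{for }\vr\le1 .
\end{equation}

\subsection{Choice of the scales}
Since $s<s_*$, we can choose $\beta$ and $\theta$ with
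\[
\frac{2-q}p<\beta<\frac Ns,\qquad1<\theta<\frac{\beta p}{2-q},\qquad\text{and we set}\quad\gamma=\frac{\beta p-(2-q)\theta}{1-q}.
\]
Since $s>\max\{1,\sigma\}$, we have $\beta<N$ and $\beta(p+q-1)<2-q$. In particular, $0<\gamma<\beta$. Next fix $\alpha>0$ with
\begin{equation}\label{al}
\gamma+2\alpha<\beta,\qquad1+2\alpha<\theta,\qquad(2N+1)\alpha<(\theta-1)\gamma.
\end{equation}
Then fix $M$ so large that $m=N+2M$ and $\delta=(\beta\theta-\gamma-\alpha)/m>0$ satisfy
\begin{equation}\label{de}
\lambda\delta<\alpha,\qquad3\delta<(1-q)\alpha,\qquad m(p+q-1)\ge3 .
\end{equation}
This is possible because $\lambda$ does not depend on $M$. Finally, let $\nu=(\beta-\gamma-\alpha)/(\theta-\delta-1)>0$.

The only parameter still free is a small length $L>0$. For $j\ge1$ we define
\begin{gather*}
L_j=L^{\theta^{j-1}},\qquad r_j=L_j^{\theta-\delta},\qquad\ell_j=L_j^{\theta-2\alpha},\\
k_j=L_j^{-\beta},\qquad h_j=L_j^{-\gamma-2\alpha},\qquad\eta_j=L_j^{-\gamma-\alpha},\qquad A_j=k_1+\dots+k_j,
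\end{gather*}
and also $r_0=L$, $A_0=0$. The $j$-th plateau will have height $A_j$ and radius $aL_j$. On it, $\eta_j$ is the size of the errors and $h_j$ is the size of the perturbation.

From now on, constants do not depend on $j$ or $L$. The symbol $o(1)$ denotes a quantity which tends to zero as $L\to0$, uniformly in $j$, and $L$ is always taken small enough. We have
\[
L_{j+1}\ll r_j\ll\ell_j\ll L_j,\qquad1\ll\eta_j\ll h_j\ll k_j\le A_j\le2k_j,
\]
where each symbol $\ll$ stands for a ratio which is a positive power of $L_j$.

We introduce the following functions of $\vr$:
\begin{gather*}
\omega_j=k_j\min\Big\{\Big(\frac\vr{L_j}\Big)^\nu,\Big(\frac{L_j}\vr\Big)^m\Big\},\qquad
\tilde\omega_j=\omega_j\min\Big\{1,\frac{L_j}\vr\Big\},\\
\omega=\sum_j\omega_j,\qquad\tilde\omega=\sum_j\tilde\omega_j,\qquad K=\sum_jk_j\min\Big\{1,\Big(\frac{L_j}\vr\Big)^m\Big\}.
\end{gather*}
The exponents $\delta$ and $\nu$ have been chosen so that $\omega_j(r_j)=\omega_{j+1}(r_j)=\eta_j$. All these sums are dominated by geometric series. Thus $\omega\le C\omega_j$ in $[r_j,6r_{j-1}]$, and $\omega\le C\omega_1$ in $[r_1,\infty)$. Moreover,
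\begin{equation}\label{K}
\tilde\omega\le\omega\le K\le C\vr^{-\beta}\min\{1,(L/\vr)^{m-\beta}\}.
\end{equation}
Since $\beta s<N$, the function $K(|x|)$ has norm $o(1)$ in $L^s(\R^N)$.

\begin{lemma}\label{key}
For every $\vr>0$ one has $K^p\vr^{2-q}\omega^q\le o(1)\,\tilde\omega$.
\end{lemma}

\begin{proof}
By the choice of the parameters,
\[
k_j^{p+q-1}L_j^{2-q}=o(1),\qquad k_j^pr_j^{2-q}\eta_j^{q-1}\frac{r_j}{L_{j+1}}=L_j^{(1-q)\alpha-(3-q)\delta}=o(1).
\]
In $[r_j,L_j]$ we have $K\le Ck_j$, and we must bound $k_j^p\vr^{2-q}\omega_j^{q-1}$. This is a power of $\vr$, and it is $o(1)$ at both ends of the interval.

In $[L_{j+1},r_j]$ we have $K\le C(k_j+\omega_{j+1})$, and we must bound
\[
\big(k_j^p\,\omega_{j+1}^{q-1}+\omega_{j+1}^{p+q-1}\big)\frac{\vr^{3-q}}{L_{j+1}}.
\]
The first term increases with $\vr$ and is $o(1)$ at $r_j$. The second decreases, by \eqref{de}, and is $o(1)$ at $L_{j+1}$. In $[L_1,\infty)$ only the second term appears.
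\end{proof}

\subsection{The reference solution}
Put $\Phi_j(t,x)=\Phi(t/L_j^2,x/L_j)$.

\begin{proposition}\label{ref}
There is a radial global regular $L^s$-solution in $\R^N$ of the form
\[
v=\sum_jk_j\Phi_j+e,\qquad|e|+\vr|\nabla e|\le o(1)\,\omega .
\]
Both $v$ and $\nabla v$ are continuous up to $t=0$ away from the origin, and the datum is
\[
v^0(x)=\sum_jk_j\phi_j(x/L_j),\qquad\phi_j=\phi+\sum_{l<M}c_{jl}\psi_l,\qquad c_{jl}=o(1).
\]
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the Fr\'echet space of the radial functions $e$ such that $e$ and $\nabla e$ are continuous in $\{t\ge0,\ \vr>0\}$, with the topology of locally uniform convergence of both. Let $\mathcal K$ be the closed convex subset defined by $|e|+\vr|\nabla e|\le\omega$. For $e\in\mathcal K$, the function $v=\sum k_j\Phi_j+e$ satisfies, by \eqref{Phi},
\begin{equation}\label{vb}
|v|\le CK,\qquad\vr|\nabla v|\le C\omega.
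\end{equation}
By Lemma \ref{key}, $H[v]\le o(1)\vr^{-2}\tilde\omega$.

Apply Lemma \ref{mom}, at the scale $L_j$, to the source $H[v]\tilde\omega_j/\tilde\omega$. We obtain a solution $e_j$ of the heat equation with this source. Its datum is $k_j\sum_lc_{jl}\psi_l(x/L_j)$, with $c_{jl}=o(1)$, and $|e_j|+\vr|\nabla e_j|\le o(1)\omega_j$.

The map $e\mapsto\sum_je_j$ therefore sends $\mathcal K$ into itself. Its image is relatively compact, by the local H\"older estimates for the gradient: away from the origin, the sources are locally bounded and the data are locally bounded in $C^2$. The map is continuous by dominated convergence. The Schauder--Tychonoff theorem provides a fixed point.

The corresponding $v$ solves the equation, and it is classical for $t>0$ by Schauder estimates. It belongs to $C([0,\infty);L^s(\R^N))$ by \eqref{K}, \eqref{vb} and dominated convergence.
\end{proof}

The datum $v^0$ is supported in $B_{CL}$, and $\|v^0\|_s=o(1)$. Near each scale, a single term of the series dominates:
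\begin{equation}\label{dec}
v=A_{j-1}+k_j\Phi_j+E_j,\qquad|E_j|+\vr|\nabla E_j|\le o(1)\,k_j\min\{1,(L_j/\vr)^m\}\quad\text{for }r_j\le\vr\le6r_{j-1}.
\end{equation}
Indeed, $e$ satisfies this bound. By \eqref{Phi}, the terms $k_i(\Phi_i-1)$ with $i<j$ contribute at most $C(r_{j-1}/L_{j-1})\omega$. The terms $k_i\Phi_i$ with $i>j$ contribute at most $C\omega_{j+1}$. The last quantity is at most $C\eta_j$, and for $\vr\ge L_j$ it equals $C(L_{j+1}/L_j)^{m-\beta}\omega_j$.

\subsection{A priori estimates on the plateaus}
Set
\[
v_j^0=\sum_{i\le j}k_i\phi_i(\cdot/L_i),\qquad Z_j(t)=e^{t\Delta}v_j^0 .
\]
By Lemma \ref{prof}(a), the function $v^0_j$ is at most $A_j$, equals $A_j$ in $B_{aL_j}$, and is radially nonincreasing in $B_{\xi L_j}$. It coincides with $v^0$ for $|x|\ge r_j$. Since $|v_j^0|\le Ck_j$,
\begin{equation}\label{Z}
|Z_j-A_j|\le Ck_je^{-cL_j^2/t}\le1\qquad\text{for }|x|\le aL_j/2,\quad t\le\ell_jL_j .
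\end{equation}

\begin{lemma}\label{plat}
Let $D_j=\{t\ge0,\ \vr\ge r_j\}$. Then:
\begin{itemize}
\item[(a)] $Z_j-C\eta_j\le v\le A_j+C\eta_j$ in $D_j$;
\item[(b)] $v>0$ in $D_j\cap([0,L_j^2]\times\overline B_{\xi L_j})$, and $v_r<0$ on $[0,L_j^2]\times\partial B_{\xi L_j}$;
\item[(c)] $v(t,y)\le v(t,x)+C\eta_j$ whenever $(t,x)\in D_j$, $t\le L_j^2$ and $|x|\le|y|\le\xi L_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The parabolic boundary of $D_j$ consists of $\{t=0,\ |x|\ge r_j\}$ and $\{\vr=r_j\}$. On the first part, $v=Z_j\le A_j$. On the second, \eqref{Phi} and Proposition \ref{ref} give
\begin{equation}\label{bd}
|v-A_j|\le C\omega(r_j)\le C\eta_j .
\end{equation}
Now (a) follows from \eqref{Z} and the maximum principle. For the lower bound we use that $H[v]\ge0$, and for the upper bound that $H[v]=0$ where $\nabla v=0$.

Statement (b) follows from \eqref{dec} and Lemma \ref{prof}(c).

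To prove (c), maximize $v(t,y)-v(t,x)-\eps t$ over the set in the statement, and suppose that the maximum exceeds $C\eta_j$, with $C$ large. At the maximum point $|x|<|y|$. We have $t>0$ by the monotonicity of $v^0_j$, and $\vr(t,x)>r_j$ by (a) and \eqref{bd}. We also have $|y|<\xi L_j$, by (b). So $y$ is a local maximum and $x$ a local minimum of $v(t,\cdot)$. The equation gives $\pat v(t,y)\le0\le\pat v(t,x)$, whereas maximality requires $\pat v(t,y)-\pat v(t,x)\ge\eps$. This is a contradiction, and we conclude by letting $\eps\to0$.
\end{proof}

\subsection{Transmission of a perturbation from one scale to the next}
Consider the solution of the heat equation in $B_\xi$ with zero boundary values and datum $\chi(4x/a)$. It is radially nonincreasing. We fix $c_*\in(0,1)$ such that it is at least $2c_*$ in $[1/2,1]\times B_{\xi/2}$.

\begin{proposition}\label{trans}
Let $j\ge1$, and let $u\ge v$ be a radial solution in $[L_{j+1}^2,\infty)\times\R^N$ with regular datum. If
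\[
u-v\ge c_*h_{j+1}\quad\text{in }\{L_{j+1}^2\}\times B_{\xi L_{j+1}/2},
\]
then
\[
u-v\ge c_*h_j\quad\text{in }\{L_j^2\}\times B_{\xi L_j/2}.
\]
\end{proposition}

\begin{proof}
Put $w=u-v\ge0$.

\medskip\noindent
\emph{Step 1. The perturbation survives the collapse of the plateau $j+1$.}
We have $|u|^p\ge(|v|-w)_+^p\ge|v|^p-p|v|^{p-1}w$. Where $\nabla v\ne0$, we also have $|\nabla u|^q\ge|\nabla v|^q-|\nabla v|^{q-1}|\nabla w|$. Hence
\[
H[u]-H[v]\ge-|v|^p|\nabla v|^{q-1}|\nabla w|-p|v|^{p-1}|\nabla v|^qw .
\]
Where $|\nabla v|\le\eps$ we simply use $H[u]-H[v]\ge-|v|^p\eps^q$. Thus, for every $\eps>0$,
\begin{equation}\label{weq}
\pat w-\Delta w+|v|^p\max\{|\nabla v|,\eps\}^{q-1}|\nabla w|+p|v|^{p-1}|\nabla v|^qw\ge-|v|^p\eps^q .
\end{equation}

Let $L_{j+1}\le R<r_j$ and $\bar\omega=\omega_{j+1}(R)$. In $[1/2,4]\times B_5$ consider
\[
\hat v(t,x)=\frac{v(R^2t,Rx)-A_j}{\bar\omega}=\hat\Phi+\hat E,
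\]
where the decomposition is that of \eqref{dec} with index $j+1$. The functions $\hat v$ and $\nabla\hat v$ are bounded, and $|\hat E|+|\nabla\hat E|=o(1)$. Moreover,
\[
(\pat-\Delta)\hat v=(\pat-\Delta)\hat E=\Lambda\Big|\frac{A_j+\bar\omega\hat v}{K(R)}\Big|^p|\nabla\hat v|^q,\qquad\Lambda=K(R)^pR^{2-q}\bar\omega^{q-1}.
\]
Here $A_j,\bar\omega\le K(R)$, and $\Lambda=o(1)$ by Lemma \ref{key}. Interior estimates bound $\hat v$ and $\nabla\hat v$ in a H\"older space. So the right hand side is $o(1)$ in a H\"older space, and Schauder estimates give $\nabla^2\hat E=o(1)$ in $[1,4]\times\overline B_4$.

In this cylinder, Lemma \ref{prof}(d) and \eqref{Phi} give $|\hat\Phi_r|+|\hat\Phi_{rr}|\ge c$ and $|\hat\Phi_{rr}|+|\hat\Phi_{rrr}|\le C$. For each $t$ we can therefore split $[0,4]$ into a bounded number of intervals, on each of which either $|\hat v_r|\ge c/4$ or $|\hat v_{rr}|\ge c/4$. Since $(1-q)\varsigma<1$, it follows that
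\[
\sup_{1\le t\le4}\int_0^4|\hat v_r|^{(q-1)\varsigma}dr\le C.
\]
In the rescaled variables, the coefficient of $|\nabla w|$ in \eqref{weq} is at most $C\Lambda|\hat v_r|^{q-1}$, and that of $w$ is at most $C\Lambda$. Hence Lemma \ref{pos} applies to positive multiples of $w(R^2t,Rx)$.

We apply it with $R=L_{j+1}$ and $d=\xi/2$. We then apply it with $d=1$ and $R=2L_{j+1},4L_{j+1},\dots$, as long as $R<r_j$. Each step after the first costs a factor $2^{-\lambda}$. We reach a time $T_j\in[r_j^2,4r_j^2)$ at which
\begin{equation}\label{st1}
w(T_j,\cdot)\ge c\,h_{j+1}(L_{j+1}/r_j)^\lambda=c\,h_{j+1}L_j^{\lambda\delta}\qquad\text{in }B_{r_j}.
\end{equation}

\medskip\noindent
\emph{Step 2. Diffusion on the plateau $j$.}
Since $H[u]\ge0$, Lemma \ref{plat}(a) and \eqref{st1} give, for $t\ge T_j$,
\[
u(t)\ge Z_j(t)-C\eta_j+c\,h_{j+1}L_j^{\lambda\delta}\,e^{(t-T_j)\Delta}\mathbf 1_{B_{r_j}}.
\]
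At $t=\ell_j^2$, in $B_{2\ell_j}$, the last term is at least
\[
c\,h_{j+1}L_j^{\lambda\delta}(r_j/\ell_j)^N\ge c\,h_jL_j^{-(\theta-1)\gamma+\lambda\delta+2N\alpha}\ge4h_j,
\]
by \eqref{al} and \eqref{de}. Using \eqref{Z} and $\eta_j\ll h_j$, we obtain
\begin{equation}\label{st2}
u\ge A_j-h_j\ \text{ in }[T_j,\ell_jL_j]\times B_{aL_j/2},\qquad u(\ell_j^2,\cdot)\ge A_j+3h_j\ \text{ in }B_{2\ell_j}.
\end{equation}

\medskip\noindent
\emph{Step 3. Spreading without loss of height.}
Let $\mu=(2-q)/(1-q)>2$, so that $\mu-2=q(\mu-1)$, and let $t_j=a\ell_jL_j/4$. Consider the front
\[
Y=A_j+3h_j-4h_j\zeta^\mu,\qquad\zeta=\frac{(|x|-t/\ell_j)_+}{\ell_j},
\]
in the region $\{\ell_j^2\le t\le t_j,\ \zeta\le1\}$. By \eqref{st2}, $Y\le u$ on the parabolic boundary, and $u\ge k_j/2$ in the whole region. Where $\zeta>0$ we have $|x|\ge\ell_j$, and so
\[
\pat Y-\Delta Y\le Ch_j\ell_j^{-2}\zeta^{\mu-2},\qquad|\nabla Y|^q\ge(h_j/\ell_j)^q\zeta^{\mu-2}.
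\]
Since $k_j^p\ell_j^{2-q}h_j^{q-1}=L_j^{-2\alpha}$ is large, $\pat Y-\Delta Y\le(k_j/2)^p|\nabla Y|^q$. On the other hand, $\pat u-\Delta u\ge(k_j/2)^p|\nabla u|^q$. Looking at the maximum of $Y-u-\eps t$, we conclude that $Y\le u$. In particular,
\begin{equation}\label{st3}
u(t_j,\cdot)\ge A_j+3h_j\qquad\text{in }B_{aL_j/4}.
\end{equation}

\medskip\noindent
\emph{Step 4. Crossing the edge of the plateau.}
Let $z$ solve the heat equation in $B_{\xi L_j}$ for $t>t_j$, with zero boundary values and $z(t_j,x)=h_j\chi(4x/(aL_j))$. Define
\[
\Theta(t,x,y)=v(t,y)+z(t,x)-u(t,x),\qquad t_j\le t\le L_j^2,\quad|x|\le|y|\le\xi L_j.
\]
We claim that $\Theta\le C\eta_j$.

At $t=t_j$ this follows from \eqref{st3} and Lemma \ref{plat}(a) if $|x|<aL_j/4$. For the other values of $x$ it follows from $u\ge v$ and Lemma \ref{plat}(c).

Suppose that $\Theta-\eps(t-t_j)$ has a maximum larger than $C\eta_j$. At the maximum point, $t>t_j$ and $\pat\Theta\ge\eps$. Also $|y|<\xi L_j$. Indeed, $\Theta\le0$ if $|x|=|y|=\xi L_j$, and the case $|x|<|y|=\xi L_j$ is excluded by Lemma \ref{plat}(b). Two cases remain.

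If $|x|<|y|$, then $y$ is a local maximum of $v(t,\cdot)$, so that $\pat v(t,y)\le0$. Moreover, $x$ is a local maximum of $(z-u)(t,\cdot)$, so that $\pat(z-u)(t,x)\le0$. Thus $\pat\Theta\le0$.

If $|x|=|y|$, we may take $y=x$. Then $x$ is a local maximum of $(v+z-u)(t,\cdot)$, whence $u_r=v_r+z_r$. Since $|y|$ can be increased, $v_r\le0$. As $z_r\le0$, we deduce that $|\nabla u|\ge|\nabla v|$. Together with $u\ge v>0$, this gives $H[u]\ge H[v]$, and again
\[
\pat\Theta=\Delta(v+z-u)+H[v]-H[u]\le0 .
\]

Both cases contradict $\pat\Theta\ge\eps$, and the claim follows by letting $\eps\to0$. Take now $y=x$ and $t=L_j^2$. Since $L_j^2-t_j\in[L_j^2/2,L_j^2]$, the definition of $c_*$ gives
\[
w\ge z-C\eta_j\ge2c_*h_j-C\eta_j\ge c_*h_j\qquad\text{in }B_{\xi L_j/2}.\qedhere
\]
\end{proof}

\subsection{Compactness and end of the proof}\label{end}
After a translation, we assume that $0\in\Omega$. The functions $g\in C_c^\infty(\Omega\setminus\{0\})$ are dense in $L^s(\Omega)$, and $\|v^0\|_s=o(1)$. So it is enough to fix such a $g$ and to prove that $u^0=g+v^0$ has the required properties for all small $L$. Choose $d>0$ such that $\overline B_{2d}\subset\Omega$ and $g=0$ in $B_{2d}$. The constants may now depend on $g$, $d$ and $\Omega$.

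For $n\ge2$ and $\vartheta\in[0,1]$, let $u_{n,\vartheta}$ be the solution in $\R^N$, for $t\ge L_n^2$, with the regular datum
\[
u_{n,\vartheta}(L_n^2,x)=v(L_n^2,x)+\vartheta c_*h_n\chi(x/L_n).
\]
By Lemma \ref{comp}, this solution is radial, $u_{n,\vartheta}\ge v$, and $u_{n,0}=v$. Applying Proposition \ref{trans} with $j=n-1,\dots,1$, we find
\begin{equation}\label{gap}
u_{n,1}(L^2,0)\ge v(L^2,0)+c_*h_1\qquad\text{for every }n.
\end{equation}
On the other hand,
\[
\|h_n\chi(\cdot/L_n)\|_s\le CL_n^{N/s-\beta}\to0\qquad\text{as }n\to\infty .
\]
Hence the data $u_{n,\vartheta}(L_n^2,\cdot)$ converge to $v^0$ in $L^s(\R^N)$, uniformly in $\vartheta$.

Let $\tilde u_{n,\vartheta}$ be the solution in $\Omega$, for $t\ge L_n^2$, with the regular datum
\[
g(x)+\chi(x/2d)\,u_{n,\vartheta}(L_n^2,x).
\]
These data converge to $u^0$ in $L^s(\Omega)$, uniformly in $\vartheta$, and they coincide in $B_d$ with those of $u_{n,\vartheta}$.

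Both families of data are bounded in $L^s$, uniformly in $n$, $\vartheta$ and $L$. So Lemma \ref{ape} holds for both families up to the time $L^2$, if $L$ is small. By \eqref{K} and \eqref{vb}, the data are uniformly $o(1)$ in $\{d/2\le|x|\le2d\}$. By \eqref{e2} and the Gaussian decay of the heat kernel, $u_{n,\vartheta}$ and $\tilde u_{n,\vartheta}$ are $o(1)$ on $[L_n^2,L^2]\times\partial B_d$. Lemma \ref{comp} in $B_d$, with $\Gamma(t)=C(t-L_n^2)^{\kappa-1}$, then yields
\begin{equation}\label{loc}
|\tilde u_{n,\vartheta}-u_{n,\vartheta}|\le1\qquad\text{in }[L_n^2,L^2]\times B_d .
\end{equation}

We now fix $L$, so small that also $c_*h_1>2$. For each $n$, the map $\vartheta\mapsto\tilde u_{n,\vartheta}(L^2,0)$ is continuous. By \eqref{gap} and \eqref{loc}, its range contains the nondegenerate interval
\[
I=\big[\,v(L^2,0)+1,\ v(L^2,0)+c_*h_1-1\,\big],
\]
which does not depend on $n$.

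Given $y\in I$, choose $\vartheta_n$ with $\tilde u_{n,\vartheta_n}(L^2,0)=y$. By Lemma \ref{cpt}, a subsequence of $\tilde u_{n,\vartheta_n}$ converges to a global regular $L^s$-solution $u^y$ of \eqref{pb} with datum $u^0$, and $u^y(L^2,0)=y$. By parabolic regularity, the translates $\tilde u_{n,\vartheta_n}(L_n^2+\cdot)$, which start at $t=0$, have the same limit. Different values of $y$ give different solutions. Since $L^2$ can be taken smaller than any prescribed $T$, they already differ in $Q_T$. The proof of Theorem \ref{TN} is complete.\qed

\end{document}
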